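# Isomorphisms between complements of plane curves with one branch or at least three branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study isomorphisms between complements of irreducible plane curves of arbitrary degree, over any algebraically closed field. We find exactly which rational unicuspidal curves are determined by their complement, completing a theorem of H. Yoshihara and M. Hemmig. We then show that if such an isomorphism does not extend to $\mathbb P^2$, the curves have at most nine branches at their singular point, and we classify the cases with at least three branches. Finally, we construct non-equivalent curves of unbounded degree that have eight branches and isomorphic complements.

## 1. Introduction

We work over an algebraically closed field $\mathbf k$, with no restriction on the characteristic. Let $C,D\subset\mathbb P^2$ be irreducible curves. We call an isomorphism $\varphi\colon\mathbb P^2\setminus C\to\mathbb P^2\setminus D$ *non-extendable* if it is not the restriction of an automorphism of $\mathbb P^2$. Our starting point is the following conjecture of Yoshihara.

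**Conjecture 1.1** ([Yos84])**.** *Irreducible plane curves with isomorphic complements are projectively equivalent.*

Blanc [Bla09] disproved it with curves of degree 39. Costa [Cos12] found unicuspidal counterexamples, which come in infinite families (see also [BFH19]). Hemmig [Hem19] described the curves of degree $\le8$ that admit a non-extendable isomorphism, and showed that the smallest degree of a counterexample is 8. If $\varphi$ is non-extendable and $\deg C\ge3$, then $C$ is rational with a single singular point. By the *branches* of $C$ we mean its branches at that point.

The conjecture holds for a rational unicuspidal curve that meets some line only at the cusp. This is due to Yoshihara over $\mathbb C$ and is Theorem 1 of [Hem19] in general. Our first result decides the conjecture for every rational unicuspidal curve. Let $\nu(C)$ be the self-intersection of the strict transform of $C$ in its minimal SNC-resolution.

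**Theorem 1.** *Let $C\subset\mathbb P^2$ be a rational unicuspidal curve.*

1. *If $\nu(C)\le-2$, every isomorphism $\mathbb P^2\setminus C\to\mathbb P^2\setminus D$ extends to an automorphism of $\mathbb P^2$.*
2. *If $\nu(C)\ge0$, every curve whose complement is isomorphic to $\mathbb P^2\setminus C$ is projectively equivalent to $C$.*
3. *If $\nu(C)=-1$, the conclusion of (2) holds if and only if $\mathbb P^2\setminus C$ has a non-trivial $\mathbb G_m$-action. Otherwise the projective classes of curves with this complement are parametrized by the quotient of $\mathbf k^*$ by a finite subgroup.*

A line that meets $C$ only at the cusp forces $\nu(C)\neq-1$ (Remark 3.4), so Theorem 1 contains the theorem of Yoshihara and Hemmig.

The examples listed in [Hem19, §4.4] have 1, 2, 3 or 9 branches, and it is asked there whether every number occurs. Our second result answers this negatively. It also removes the degree bound from the classification of [Hem19, Theorem 2], except for curves with two branches. We write $m_{(l)}$ for $l$ consecutive entries equal to $m$.

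**Theorem 2.** *Let $\varphi\colon\mathbb P^2\setminus C\to\mathbb P^2\setminus D$ be non-extendable. Then $C$ has at most nine branches, and it is one of the following:*

1. *a line, a conic, or a rational unicuspidal curve with $\nu(C)\ge-1$;*
2. *a curve with two branches;*
3. *a sextic with multiplicity sequence $(3,2_{(7)})$;*
4. *a curve $\psi(C_0)$, where $\psi$ is a non-extendable isomorphism defined on the complement of an irreducible singular cubic $\Gamma$, and $C_0$ is a nodal cubic or a sextic as in (3), whose singular point is a smooth point of $\Gamma$ at which the two curves meet with multiplicity $\ge3\deg C_0-1$;*
5. *a curve with multiplicity sequence $(9m_1,\dots,9m_{n-1},8)$, with degree and $(m_1,\dots,m_n)$ as in Table 1.*

| degree | $(m_1,\dots,m_n)$ |
|---|---|
| $39$ | $(2_{(3)},1_{(7)})$ |
| $42$ | $(2_{(4)},1_{(6)})$ |
| $123$ | $(6_{(4)},3_{(4)},2,1_{(3)})$ |
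| $486i-120,\ i\ge1$ | $((24i-6)_{(4)},(12i-3)_{(4)},(3i)_{(3)},3i-3,3_{(2i-2)},2,1_{(3)})$ |

*Table 1. The entry $3i-3$ is omitted for $i=1$.*

Blanc's curves attain the bound nine. We do not classify the curves with two branches. The first line of the table is Blanc's, and our last result realizes the others.

**Theorem 3.** *Every degree $d\ge42$ of Table 1 occurs in case (5). If $\operatorname{char}\mathbf k\ne2$, it occurs with $C$ and $D$ not projectively equivalent. If moreover $\operatorname{char}\mathbf k\ne3$ and $d\ge123$, these curves can be chosen with eight branches.*

The pencils used in Section 3 go back to [MS81] and [Kas87]. The idea of lifting triangular maps through blow-ups comes from [Hem19, §3.3]. Section 4 combines a Pell equation and classical adjunction with a study of resolution graphs in the manner of [Hem19, §4]. Case (4) is analogous to Orevkov's construction of cuspidal curves [Ore02].

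## 2. Preliminaries

A curve and its strict transforms have the same name. The *weight* of a curve is minus its self-intersection, and $[w_1,\dots,w_l]$ is a chain of smooth rational curves with these weights. For a union $A$ of curves, $\det A$ is the determinant of minus the intersection matrix, with $\det\emptyset=1$. A *tip* is a component with at most one neighbour.

### 2.1. Towers

**Definition 2.1.** A *tower* is a sequence of blow-ups of points $p_1,\dots,p_n$, with exceptional curves $E_1,\dots,E_n$, such that $p_{i+1}\in E_i$. The point $p_{i+1}$ is *free* if it lies on no other $E_j$. We view $E_1+\dots+E_n$ as a tree with root $E_n$. The *height* of $E_i$ is $n-i$, and a *fork* is a vertex with two children. Put $m_n=1$, and let $m_i$ be the sum of the $m_j$ with $p_j\in E_i$. We write
$$E=E_1+\dots+E_{n-1},\qquad N=\sum m_i^2,\qquad B=\sum m_i.$$

**Lemma 2.2.**

1. *The height of a vertex of weight $w$ exceeds that of its parent by $w-1$.*
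2. *A vertex has at most two children. The descendants of a fork are exactly the vertices of greater height, and the vertices of smaller height contract to a smooth point lying on none of these descendants. In particular all forks lie on one path from the root.*
3. *Suppose the root is a fork, and let $V$ be the curve on which the last free point lies. Then $V$ has weight $\ge3$. The curves of smaller height form a chain $T+E_n+E''$ attached to $V$ at the end of $T$, where $T$ may be empty. Thus $E=E'\sqcup E''$ with $V+T\subset E'$. The numbers $p=\det T$ and $q=\det E''$ are coprime, and $p<q$. Removing from $E''$ its end farthest from $E_n$ leaves determinant $q-p$. If $N_V,B_V$ belong to the tower stopped at $V$, then*
$$\det E'=qN_V+p,\qquad B=q(B_V+1)+p-1.$$
4. *We have $\det E=N$. If the tree is a chain and the two sides of the root have determinants $x,y$, then $(N,B)=(xy,x+y-1)$. One more free blow-up gives $(N,B)=(xy+1,x+y)$.*

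*Proof.* If $E_i$ has weight $w$, the points on it are $p_{i+1},\dots,p_{i+w-1}$, and the only later curve meeting it is $E_{i+w-1}$. This is (1). When $E_i$ is created it meets at most two earlier curves, and it stays adjacent to two only if $p_{i+1}$ is free or $i=n$. This gives (2).

In (3), the blow-ups after $V$ follow the Euclidean algorithm for $(q,p)$. So the $m_i$ are $q$ times those of $V$, followed by numbers with sum $p+q-1$ and sum of squares $pq$. Finally, $E$ spans the orthogonal complement of the primitive vector $(m_i)$ in a unimodular lattice, so $\det E=N$. The rest of (4) is clear if all points are free, and is the case $N_V=B_V$ of (3) otherwise. ∎

Most contradictions below come from finding two vertices of the same height.

### 2.2. The resolution of a non-extendable isomorphism

**Lemma 2.3** ([Bla09]; [Hem19, Lemmas 2.1 and 2.4])**.** *Let $\varphi\colon\mathbb P^2\setminus C\to\mathbb P^2\setminus D$ be non-extendable. Then $C$ and $D$ have the same degree $d$. The minimal resolution $\varphi=\eta\circ\pi^{-1}$ consists of two towers $\pi,\eta\colon X\to\mathbb P^2$. Their trees are $E+D$ with root $D$ and $E+C$ with root $C$, for the same curve $E$.*

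We keep this notation. Heights, forks and the $m_i$ refer to $\pi$ unless stated otherwise. Each of $C,D$ meets each connected component of $E$ once, and the branches of $C$ correspond to the points of $C\cap(E+D)$.

Let $K=K_X$, and let $H,H'$ be the pull-backs of a line by $\pi,\eta$. Put
$$\alpha=\deg\varphi=H\cdot H',\qquad s=C\cdot D\ \text{ on }X,\qquad t=9N-B^2.$$
For a divisor $F$, let $F^*=F+\gamma_F$ be orthogonal to all components of $E$, with $\gamma_F$ a $\mathbb Q$-divisor supported on $E$.

**Proposition 2.4.**

1. *The towers $\pi$ and $\eta$ have the same $N$ and $B$, and*
$$\alpha^2-Nd^2=1,\qquad dB=3(\alpha-1),\qquad t=\frac{6B}d=\frac{18N}{\alpha+1}.$$
2. *Either $s=0$, or $(s,t)$ is $(1,14)$, $(2,8)$ or $(8,2)$. If $s>0$, then $C$ and $D$ meet the same irreducible components of $E$ exactly when $s=8$.*
3. *The divisor $-K$ is big. If $G\not\subset E+C+D$ is an irreducible curve, then $K\cdot G<0$ and $E+G$ is not negative definite.*
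4. *If $E$ is disconnected, then $E''$ is the same for $\pi$ and $\eta$, and $q$ divides $(p-1)^2+t$.*

*Proof.* Let $Z=\sum m_ie_i$, where $e_i$ is the total transform of $E_i$. Then $H,Z$ is a basis of $E^\perp$, with $Z^2=-N$, $K\cdot Z=-B$ and $D\cdot Z=-1$. Hence $H'=\alpha H-dZ$. The equalities $H'^2=1$ and $K\cdot H'=-3$ give (1).

We have $D^*=Z/N$ and $C^*=dH-\alpha Z/N$. Therefore
$$-\gamma_C^2=-\gamma_D^2=1-\frac1N,\qquad-\gamma_C\cdot\gamma_D=\frac\alpha N-s.\tag{2.1}$$
The last number equals $\gamma_C\cdot D>0$. By the Cauchy–Schwarz inequality, $s<18/t\le s+1$, with equality exactly when $\gamma_C=\gamma_D$. Now $t$ is positive, it is even because $N\equiv B\pmod 2$, and $-t$ is a square modulo 9. So $t\in\{2,8,14\}$ or $t\ge18$, which proves (2).

The divisors $\gamma_K$ and $\gamma_G$ are effective, and $-K^*=\frac3{\alpha+1}(H+H')$. So $-K$ is big. Since $G^*\cdot C$ and $G^*\cdot D$ are non-negative, $G^*$ is a non-zero non-negative combination of $H$ and $H'$. Thus $(G^*)^2>0$ and $K\cdot G\le K\cdot G^*<0$.

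Finally, $E''$ is the connected component of smaller determinant, and $t\equiv-(p-1)^2\pmod q$ by Lemma 2.2. ∎

By (3), every curve of negative self-intersection outside $E$ is a $(-1)$-curve. We also recall that, by Riemann–Roch, $K+\Sigma$ is effective for every effective divisor $\Sigma\neq0$ of positive arithmetic genus on a rational surface.

**Lemma 2.5.** *Let $L$ be a nef and big divisor on $X$, positive on $C$ and $D$, with $L\cdot(L+K)\ge0$. Let $\rho\colon X\to X_0$ contract $(-1)$-curves orthogonal to $L$ for as long as possible. Write $K_0,L_0,E_0$ for the push-forwards of $K,L,E$.*

*Then $K_0+L_0$ is nef, and it is zero if $L\cdot(L+K)=0$. If $\rho$ contracts $j$ curves outside $E$, then $E_0$ has $\operatorname{rk}\operatorname{Pic}(X_0)-2+j$ components.*

*Proof.* By Riemann–Roch, $K_0+L_0$ is effective. A curve on which it is negative has negative square and negative canonical degree, so it is a $(-1)$-curve orthogonal to $L_0$. There is none. The second claim follows from the Hodge index theorem. The last holds because $E$ has $\operatorname{rk}\operatorname{Pic}(X)-2$ components. ∎

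We call these $j$ curves *extra*. They are the $(-1)$-curves of $X$ contracted by $\rho$. So there is at least one over each point of $X_0$ that is blown up. If there is only one over a point, then $\rho$ is a tower there.

## 3. Unicuspidal curves

In this section $C$ is rational and unicuspidal, $\nu=\nu(C)\ge-1$, and $U=\mathbb P^2\setminus C$.

### 3.1. A family of embeddings

Starting from the minimal SNC-resolution, blow up $\nu+1$ times the point where $C$ meets the exceptional locus. This gives a tower $\pi_1\colon X_1\to\mathbb P^2$, with tree $\Delta$ and root $Q$. On $X_1$ the curve $C$ is a $(-1)$-curve that meets $\Delta$ once, in $Q$. Contracting it gives a surface $Y$ with $Y\setminus\Delta=U$ and $Q^2=0$.

Let $Q^\circ$ be $Q$ minus the nodes of $\Delta$. It is $\mathbb A^1$ if $\nu\ge0$ and $\mathbb A^1\setminus\{0\}$ if $\nu=-1$. Blowing up $z\in Q^\circ$ and contracting $\Delta$ gives an isomorphism $\iota_z\colon U\to\mathbb P^2\setminus C_z$ (compare [Hem19, §4.2]). The original embedding is $\iota_{z_0}$, where $z_0$ is the image of $C$.

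For a node $o\in Q$ of $\Delta$, let $A$ be the connected component of $\Delta-Q$ that avoids $o$. It is empty if $\nu\ge0$. We call $o$ *admissible* if $A$ contains no fork of $\Delta$. There are two admissible nodes if $\Delta$ is a chain, and one otherwise.

### 3.2. Translations

Fix an admissible node $o$. If $A$ is empty, put $Y'=Y$ and $F=Q$. Otherwise there is a chain $\tilde A$ with weights $\ge2$ such that $F=[A,1,\tilde A]$ contracts to $[0]$. Blowing up nodes over $o$, we get a surface $Y'$ whose boundary contains the chain $[A,1,\tilde A,1]$, where the first $(-1)$-curve is $Q$.

In both cases $F$ supports a fibre of a $\mathbb P^1$-fibration. The only horizontal boundary component is a section $S$, which meets $F$ in an end $W$. Contracting all fibre components disjoint from $S$ gives a Hirzebruch surface. Choose a coordinate $x$ on the base and a coordinate $y$ on the generic fibre such that:

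- $F=\{x=\infty\}$ and $S=\{y=\infty\}$;
- $(1/x,y)$ are coordinates along $W\setminus S$ on the Hirzebruch surface;
- $F-W$, if non-empty, is contracted to the origin of these coordinates.

Put $\tau_f(x,y)=(x,y+f(x))$.

**Lemma 3.1.** *There is $f_0\in\mathbf k(x)^*$ without a pole at infinity such that $\tau_f\in\operatorname{Aut}(U)$ for all $f\in f_0\mathbf k[x]$.*

*Proof.* The boundary components form a basis of $\operatorname{Pic}(Y')_{\mathbb Q}$. Hence each fibre $x=x_G\neq\infty$ has exactly one component $G$ that meets $U$. Let $\mu_G$ be its multiplicity, and let $\mu_C=-\operatorname{ord}_Cx$. In $\mathbb P^2$ we have $\mu_G\deg G=\mu_Cd$.

Let $k_G$ and $k_C$ be the orders of $\omega=dx\wedge dy$ along $G$ and $C$. Since $\deg K_{\mathbb P^2}=-3$,
$$\frac{k_C}{\mu_C}+\sum_G\frac{k_G}{\mu_G}=-\frac3{\mu_Cd}<0.$$
The divisor $C$ is exceptional over a point of the smooth curve $W$, at which $x^{-2}\omega$ is a generator. So its discrepancy $k_C+2\mu_C$ is at least $\operatorname{ord}_CW=\mu_C$. It follows that $\sum k_G/\mu_G<1$. Hence
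$$f_0=\prod_G(x-x_G)^{\lfloor k_G/\mu_G\rfloor}$$
has no pole at infinity.

Let $f\in f_0\mathbf k[x]$ be non-zero and put $\tau=\tau_f$. The ring $\mathcal O(U)$ consists of the elements of $\mathbf k(x)[y]$ that are regular along every $G$. So it suffices to show that $\tau$ preserves each valuation $\operatorname{ord}_G$.

Consider the tower that extracts $G$ from the Hirzebruch surface. To each component $\Gamma$ of the fibre attach the integer
$$\Theta_\Gamma=\operatorname{ord}_\Gamma\big((x-x_G)f\big)-\operatorname{ord}_\Gamma\omega-1.$$
By the choice of $f_0$ we have $\Theta_G\ge0$. Blowing up a node adds the two values, and blowing up any other point of $\Gamma$ gives $\Theta_\Gamma-1$. A blow-up of the second kind requires $\Theta_\Gamma\ge1$, since otherwise all later values would be negative. So $\Theta=\sum\Theta_\Gamma\Gamma$ is effective, and at each centre its local equation $\vartheta$ vanishes.

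At each centre use the standard coordinates $(u,v)$ of the blow-up, in which the reduced fibre is $u=0$ or $uv=0$. We claim that $\tau^*u\in u(1+\vartheta\mathcal O)$, and that
$$\tau^*v\in v+\vartheta\mathcal O\ \text{ in the first case},\qquad\tau^*v\in v(1+\vartheta\mathcal O)\ \text{ in the second}.$$
On the Hirzebruch surface this holds, because $\tau$ translates a local fibre coordinate by a function of order exactly $\Theta$. Since $\vartheta$ vanishes at the centre, the claim passes to the charts $(u,v/u)$ and $(u/v,v)$. In the first case $\vartheta$ is divided by the equation of the exceptional curve, as required.

Thus $\tau$ and $\tau^{-1}=\tau_{-f}$ are regular at each centre and fix it. They therefore preserve $G$. If the tower is empty, this follows directly from $\Theta_G\ge0$. ∎

### 3.3. Isomorphisms between complements of unicuspidal curves

**Lemma 3.2.** *Let $\varphi\colon U\to\mathbb P^2\setminus D$ be non-extendable. Then one of the following holds.*

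- *The map $\varphi$ is some $\iota_z$, followed by an automorphism of $\mathbb P^2$.*
- *The divisor $D$ lies over an admissible node and, in the corresponding coordinates, $y/x^e$ restricts to a non-zero constant on $D$ for some integer $e\ge0$.*

*Proof.* The tower $\pi$ factors through $\pi_1$, and $X\ne X_1$ because $C$ meets $E$. The remaining points are not on $C$. So $s=0$, the curve $E$ is connected, and $Q$ has weight 2 on $X$. Let $z\in Q$ be the next point blown up.

Suppose $z\in Q^\circ$. We claim that its exceptional curve is $D$. Otherwise it is a child of $Q$ for $\eta$. If $\nu=-1$, then $Q$ has three children, which is impossible. If $\nu\ge0$, the path from $Q$ to the last curve of the SNC-resolution consists of curves of weight 2 and ends at a fork. It uses all heights up to that fork, so Lemma 2.2(2) leaves no room for the new child. This gives the first alternative.

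Suppose $z$ is a node. As the last point of $\pi$ is free, the run of node blow-ups starting at $z$ ends with a curve $P$ on which a free point is blown up.

We claim that $P$ does not meet $D$. Suppose it does. If $\Delta$ has a fork other than $Q$, take the one nearest to $Q$. It has the same descendants for $\pi$ and $\eta$, hence the same height. But of the paths joining it to $P$ and to $Q$, one strictly contains the other. This contradicts Lemma 2.2(1).

So $E$ is a chain. By Lemma 2.2(4), the two parts of $E-P$ have the same pair of determinants as those of $E-Q$. The two outer parts therefore have the same determinant $r=\det A$, and (2.1) gives $\alpha=r^2$. The tower $\pi_1$ has invariants $(d^2+1,3d-1)$, so $r(3d-r)=d^2+1$. Thus $d$ divides both $r^2+1$ and $3(r^2-1)$, and hence divides 6. As $d\ge3$, we get $3\mid r^2+1$, which is impossible.

It follows that $P$ is a fork for $\eta$. By Lemma 2.2(2), the node $z$ is admissible, and the chain on the side of $P$ containing $Q$ has determinant 1 once $C$ is contracted. This chain is negative definite, so $P$ lies strictly between $Q$ and the section $S$. Hence $\operatorname{ord}_P$ is monomial in $1/x$ and $y$.

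Along the chain, the order of $1/x$ is 1 at the tip and satisfies the same recursion as the determinants of the initial segments. So $\operatorname{ord}_P(1/x)=1$. The inner components of $F$ are multiple, so $P$ is $W$ or lies between $W$ and $S$. Thus $\operatorname{ord}_Py=-e$ with $e\ge0$. Finally, $y/x^e$ is a coordinate on $P$, with zero and pole at the two nodes, and $D$ lies over another point of $P$. ∎

**Proposition 3.3.** *Every isomorphism $\varphi\colon U\to\mathbb P^2\setminus D$ has the form $g\circ\iota_z\circ\tau$, where $g\in\operatorname{Aut}(\mathbb P^2)$ and $\tau$ is a product of translations as in Lemma 3.1.*

*Proof.* We use induction on $\deg\varphi$. We may assume the second alternative of Lemma 3.2, with node $o$ and constant $\lambda$. Choose $f\in f_0\mathbf k[x]$ with leading term $\lambda x^e$ at infinity, and replace $\varphi$ by $\varphi\circ\tau_f$. This keeps $\operatorname{ord}_Dx$ and increases $\operatorname{ord}_Dy$. If $D$ still lies over $o$, then $e$ has decreased. So after finitely many steps either we are done, or $D$ lies over the other node $o'=Q\cap A$.

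In the latter case the degree has dropped. Indeed, $\deg\varphi=\operatorname{ord}_D(\pi_1^*C)$. Both $\pi_1^*C$ and the polar divisor of $x$ are orthogonal to the components of $A$. So along $A+Q$ the first is $c$ times the second, for some $c>0$. Thus $\deg\varphi=-c\operatorname{ord}_Dx$ if $D$ lies over $o'$. If $D$ lies over $o$, the degree is strictly larger, because $\pi_1^*C$ has a further component through $o$. ∎

*Proof of Theorem 1, parts (2) and (3).* By Proposition 3.3, every curve with complement $U$ is equivalent to some $C_z$. If $\nu\ge0$, the translations with $f(\infty)\in\mathbf k$ act transitively on $Q^\circ$. This proves (2).

Let $\nu=-1$, and let $\mathcal G$ be the group of automorphisms of $Y$ that preserve each component of $\Delta$. It acts trivially on $\operatorname{Pic}(Y)$, so it is a linear algebraic group. Projective equivalences lift to minimal SNC-resolutions. Hence $C_z$ and $C_{z'}$ are equivalent exactly when $z$ and $z'$ lie in one $\mathcal G$-orbit. The image of $\mathcal G$ in the group $\mathbf k^*$ acting on $Q^\circ$ is finite or everything.

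The image is everything if and only if $\mathcal G$ contains a non-trivial torus. One direction holds for any surjection of linear algebraic groups. For the other, a torus fixing $z_0$ would act on $(\mathbb P^2,C)$. Then $C$ would be equivalent to $x_1^d=x_0^{d-1}x_2$, for which $\nu=d$. It remains to find a torus in $\mathcal G$ when $\mathbb G_m$ acts non-trivially on $U$.

Suppose $\Delta$ is a chain. Then $Y'$ has just one singular fibre besides $F$. It consists of a boundary chain with weights $\ge2$ and a $(-1)$-curve $G$. After contracting $G$, both fibres arise from $\mathbb F_1$ by blowing up one point off $S$ and then nodes. This surface is toric, and the stabilizer of the image of $G$ contains a non-trivial torus.

Suppose $\Delta$ is not a chain. By Proposition 3.3, every automorphism of $U$ is an element of $\mathcal G$ composed with a translation. So it has the form
$$(x,y)\mapsto(ax+b,\ c(x)y+f(x)),\qquad c(\infty)\in\mathbf k^*.$$
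The homomorphism $\chi=(a,c(\infty))$ is trivial on translations. Its kernel has no non-trivial element whose order is finite and invertible in $\mathbf k$. A non-trivial $\mathbb G_m$-action therefore makes $\chi(\mathcal G)\subset\mathbb G_m^2$ infinite, and $\mathcal G$ contains a non-trivial torus. ∎

**Remark 3.4.** Suppose $\nu=-1$ and a line $L$ meets $C$ only at the cusp. For the tower $\pi_1$ we have $N=d^2+1$ and $L\cdot Z=d$. The line misses one connected component $A$ of $\Delta-Q$. But $\det A>1$ divides $N$ and all coefficients of $Z$ outside $A$, hence also $d$. This is impossible.

## 4. Curves with several branches

We now treat the cases $s>0$ of Proposition 2.4.

### 4.1. The cases $s=1$ and $s=2$

In this subsection we assume that $s=2$, or that $s=1$ and $E$ is disconnected. Put $(\kappa,\theta)=(4,\frac14)$ if $s=2$, and $(\kappa,\theta)=(7,\frac27)$ if $s=1$. Let $\xi=\gamma_C-\gamma_D$. Since $C-D+\xi=dH-\frac{18}tZ$, the divisor $\kappa\xi$ is integral. By (2.1),
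$$\xi\cdot C=-\xi\cdot D=1-\theta,\qquad-\xi^2=2(1-\theta),\qquad-\gamma_C\cdot\gamma_D<\theta.\tag{4.1}$$

If $E$ is disconnected, one of $\det E'$, $\det E''$ is prime to $\kappa$, and the corresponding part of $\xi$ is integral. That part is zero, because $E$ spans a lattice without vectors of square $-1$. So in that connected component $C$ and $D$ meet the same curve $S$. In the other one, or in $E$ if $E$ is connected, $C$ meets a curve $Q$ and $D$ meets a curve $P\ne Q$.

**Lemma 4.1.** *If $E$ is disconnected and $S\subset E'$, then $C$ is as in Theorem 2(4).*

*Proof.* Here $P$ and $Q$ are the ends of $E''$, so $1-\theta=(q-p-1)/q$. Together with $q\mid(p-1)^2+t$, this gives $(p,q)=(1,7)$ if $s=1$, and $(p,q)=(1,8)$ or $(5,24)$ if $s=2$. In the last case Lemma 2.2 gives $t\equiv40\pmod{64}$, which is false. So $E''=[2_{(q-1)}]$ with $q=6+s$.

Apply Lemma 2.5 to $L=C+D+E''$. The map $\rho$ is an isomorphism near the support of $L$. If $s=1$, then $K_0^2=2$. If $s=2$, then $K_0^2=(K_0+L_0)^2\in\{0,1\}$ by the Hodge index theorem.

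Suppose $K_0^2=0$. The orthogonal complement of $C,D,E''$ is spanned by $v=2K_0+L_0$, with $v^2=-4$ and $K_0\cdot v=-2$. We have $j\ge1$, since the sequence $(8,1_{(8)})$ does not give $t=8$. So $E_0$ has a component $\Gamma$ proportional to $v$, and $j=1$.

The curve $\Gamma$ has arithmetic genus 0, because $L_0\cdot(K_0+\Gamma)<0$, and it is not a $(-1)$-curve. Hence $\Gamma=-v$. Write $S=-K_0+xv$. Adjunction and $S\cdot\Gamma\ge0$ give $x\in\{\frac12,1\}$. For $x=\frac12$ the class $K_0+S=-\Gamma/2$ would be effective. So $S+\Gamma=-K_0$.

Let $G$ be the extra curve. The canonical class is trivial in
$$\operatorname{Pic}\big(X_0\setminus(E_0+D)\big)=\operatorname{Pic}\big(\mathbb P^2\setminus\pi(G)\big)=\mathbb Z/\deg\pi(G),$$
so $\deg\pi(G)$ divides 3. But the intersection matrix of $E_0+D$ has determinant $\pm36$, so this group has order 6. This is a contradiction.

Thus $X_0$ has Picard rank $q+1$, and $C,D,E''$ span $\operatorname{Pic}(X_0)_{\mathbb Q}$. It follows that $S=-K_0$, that $E'-S$ is contracted, and that $j=1$. The point blown up by $\rho$ is the singular point of $S$. Contract $D+E''$ to reach $\mathbb P^2$. Then $S$ becomes a singular cubic passing simply through the $q$ points. The curve $C$ becomes a curve $C_0$ of degree $3s$ with multiplicities $(s+1,s_{(q-1)})$ at these points. The map $\pi\circ\rho^{-1}$ induces $\psi$. ∎

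For the rest of this subsection, either $E$ is connected and we put $E'=E$, or $S\subset E''$.

**Lemma 4.2.** *The path from $Q$ to $P$ has a middle vertex $O$, of weight $w$, and is of one of these types:*

- **(A)** *$s=2$, and the path is $[2,2,2,w,2,2,2]$;*
- **(B)** *$s=2$, $E$ is connected, and the path is $[2,w,2]$, with a chain $[2,2]$ attached to each end;*
- **(C)** *$s=1$, the path is $[2,2,3,w,3,2,2]$, and $E''\ne S$.*

*The rest of $E'$ is at most one subtree, attached to $O$.*

*Proof.* Let $Q=v_0,\dots,v_l=P$ be the path, $w_i$ the weights, and $x_i$ the coefficients in $\kappa\xi$. Then $x_0=-x_l$ is 3 if $s=2$, and 5 if $s=1$.

If a side subtree $A$ is attached to $v_i$ through a vertex $u$, put $g_i=\det(A-u)/\det A$. Otherwise put $g_i=0$. The coefficient of $u$ is $g_ix_i$. Since $v_i$ is then a fork for $\pi$ or $\eta$, and the tower stopped at $v_i$ is unimodular, the fraction $g_i$ is reduced. So $\det A$ divides $x_i$. By Lemma 2.2(3), $\det A\le3$ only for $A=[2]$, $[3]$ or $[2,2]$. With $x_{-1}=\kappa$, we have
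$$x_{i+1}=(w_i-g_i)x_i-x_{i-1}\qquad(0\le i<l).$$
By negative definiteness, the vertices with positive coefficient form a connected set, and so do those with negative coefficient.

Suppose $E$ is disconnected. By (4.1), $\det(E''-S)/q<\theta$. So $S$ has weight $w_S\ge5$ if $s=2$. If $s=1$, then $w_S\ge4$ and $E''$ does not begin with $[4,2]$. The heights for $\eta$ show that $v_0,\dots,v_{w_S-3}$ have weight 2 and no side subtree.

Let $s=2$. The recursion and the heights for $\eta$ leave four beginnings for $(x_i)$:

- $(3,2,1,0)$;
- $(3,0)$, with $[2,2]$ attached to $v_0$;
- $(3,2,0)$, with $[2]$ attached to $v_1$;
- $(3,1,-1)$, with $[3]$ attached to $v_0$.

The same list, with signs changed, applies at $P$. The two ends must be of the same kind, since the sign changes once and the neighbours of a zero have opposite values. The first two kinds are (A) and (B). In the third, $v_3$ has two children of weight 2. In the fourth, $v_2$ and the curve $[3]$ have the same height.

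Let $s=1$. Then $(x_i)$ begins with $(5,3,1,w_2-3)$. If $w_S\ge5$, then $E'=[2_{(6)}]$, which contradicts Lemma 2.2(3). So $w_S=4$. The vertex of height 4 is then $v_2$, so $w_2=3$. Finally, $E''=[4]$ would give $(p,q)=(3,4)$, contradicting Proposition 2.4(4). ∎

In each type, we write $P,P_2,P_3$ and $Q,Q_2,Q_3$ for the two chains of three curves in $E'-O$.

**Lemma 4.3.** *Type (C) does not occur.*

*Proof.* The divisor $C+D$ is a fibre of a $\mathbb P^1$-fibration. The horizontal components of $E$ are the sections $P,Q$ and the 2-section $S$. Let $\sigma(F)$ be the number of components of a fibre $F$ outside $E$. Counting the Picard rank gives $\sum(\sigma(F)-1)=3$.

Let $F_0$ be the fibre containing $E'-P-Q$, and let $\mu$ denote multiplicity in it. Then $\mu(P_2)=\mu(Q_2)=1$, so $F_0$ can be contracted onto the path from $P_2$ to $Q_2$. Hence $\mu(O)\le\mu(P_3)+\mu(Q_3)\le4$. Moreover, the multiplicity of a vertex of this path divides all multiplicities in the subtrees attached to it.

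If $\mu(P_3)=1$, a $(-1)$-curve $G\subset F_0$ meets $P_2$. If $\mu(P_3)=2$, one meets $P_3$, since $1+\mu(O)<6$. In both cases, eliminating $G,P,P_2,P_3$ from the intersection form lowers the weight of $O$ by at most 1. So $E'+G$ is negative definite. By Proposition 2.4(3), $G$ meets $E''$, and so the subtree of $F_0$ beginning with $G$ meets $S$. The same holds for a curve $G'$ on the side of $Q$.

Since $S\cdot F_0=2$, both subtrees contain a component of multiplicity 1. Hence $\mu(P_3)=\mu(Q_3)=1$, the subtrees are just $G$ and $G'$, and $E''-S$ lies in another fibre $F_1$. The section $P$ meets $F_1$ in a $(-1)$-curve of multiplicity 1, so $\sigma(F_1)\ge2$. Contracting $G,G',P_2,Q_2$ creates no $(-1)$-curve in $F_0$, so $\sigma(F_0)\ge3$. Together with $\sigma(C+D)=2$, this exceeds the count. ∎

**Lemma 4.4.** *In types (A) and (B), $C$ is a sextic with multiplicity sequence $(3,2_{(7)})$.*

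*Proof.* If $E$ is connected, the heights give $w=2$ in type (A) and $w=4$ in type (B). If $E$ is disconnected, then $V=O$ and $p=4$. So $q=17$, $E''=[5,2,2,2]$ and $w=6$.

If $O$ has no side subtree, $(N,B)$ is respectively $(8,8)$, $(40,16)$ or $(1224,88)$. Only the first has $t=8$, and it gives the sextic. So assume that there is a side subtree. Its first vertex $O'$ has weight 5, by the heights. We derive a contradiction.

Apply Lemma 2.5 to $L=C+D$. Then $C+D=-K_0$ and $K_0^2=2$. On $X_0$, the curves $P$ and $Q$ are $(-1)$-curves. Each is blown up exactly once, at points $o_P$ and $o_Q$. The components of $E_0$ other than $P,Q,S$ are $(-2)$-curves in the root lattice $\langle C,D\rangle^\perp\simeq\mathsf E_6$. There are $4+j$ of them if $E$ is connected, and $3+j$ otherwise. We use two facts.

- (a) A curve of weight 2 on $X$ that is orthogonal to $L$ is either contracted or disjoint from all contracted curves.
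- (b) No cycle $\Sigma$ of curves on $X$ has $L\cdot\Sigma\le1$, since $K+\Sigma$ would be effective and negative on $L$.

*Case $o_P=o_Q$.* Only one contracted curve meets $P+Q$ on $X$, and it meets both. So $P_2$ and $Q_2$ are not contracted. By the Hodge index theorem, any chain of $(-2)$-curves joining $P$ to $Q$ on $X_0$ forms an anticanonical divisor together with $P+Q$. No other $(-2)$-curve meets that divisor.

In type (B) there are at least five $(-2)$-curves. So $O$, or a curve of its side subtree, survives and meets both $P$ and $Q$. This contradicts $P_2\cdot P=1$.

In type (A) the whole path survives by (a) and is anticanonical. So the side subtree is contracted to a point of $O$. By (a), $E$ is disconnected. There are then exactly five $(-2)$-curves, so $j=2$, and only $o_P$ and one point of $O$ are blown up.

If $o_P\in S$, then $S+K_0$ is orthogonal to $C$, $D$ and the path, which span $\operatorname{Pic}(X_0)_{\mathbb Q}$. So $S=-K_0$. This curve is smooth at $o_P$ and disjoint from $O$, so it still has arithmetic genus 1 on $X$, which is false. If $o_P\notin S$, then $S\cdot O=2$. The Hodge index theorem gives $S+O=-K_0$, contradicting $O\cdot P_3=1$.

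*Case $o_P\neq o_Q$.* By (a), $O$ is not contracted. The curve $O'$ has weight 5, so it belongs to or meets the exceptional locus of $\rho$. By (b), this happens over a third point. Hence $j=3$, $E$ is disconnected, and there are six $(-2)$-curves.

The root subsystems of rank 6 in $\mathsf E_6$ are $\mathsf E_6$, $\mathsf A_5+\mathsf A_1$ and $3\mathsf A_2$. So $E''-S$ is contracted, and the six curves, being connected, form $\mathsf E_6$. The projections of $P$ and $Q$ to this lattice have square $-\frac43$. They are distinct, as otherwise $(P-Q)^2=-\frac23$. So $P$ and $Q$ meet the two ends of the long chain, and $P_2$ is not contracted.

The first exceptional curve $G$ over $o_P$ is therefore extra. By (b), it meets $E'$ only in $P$. Also $S$ is not singular at $o_P$, since a singular $S$ is anticanonical and has $S\cdot P=1$. So $G$ meets $E$ in $P$ and at most once in $S$. Then $E+G$ is negative definite, like $E+D$. This contradicts Proposition 2.4(3). ∎

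### 4.2. The case $s=8$: a model on the quadric

Now $t=2$ and $d=3B$. We have $C=D+3R$, where $R=BH-3Z$ is orthogonal to $K$ and to the components of $E$, and $R^2=-2$. In particular $C$ has multiplicity sequence $(9m_1,\dots,9m_{n-1},8)$.

**Lemma 4.5.** *We have $n\ge10$. If $n=10$, then $(m_i)$ is $(2_{(3)},1_{(7)})$ or $(2_{(4)},1_{(6)})$.*

*Proof.* If $n\le9$, pad the sequence with zeros. Then $t=\sum_{i<j\le9}(m_i-m_j)^2$, which is 0 or at least 8.

Let $n=10$, and put $x_i=m_i-1$ and $u=\sum x_i$. Then $9\sum x_i^2=(u+1)^2+11$. As $x_9=x_{10}=0$, we also have $8\sum x_i^2\ge u^2$. So $u\in\{3,4,12,13\}$. The first two values give the stated sequences. The others give $(3_{(4)},2_{(4)},1,1)$ and $(3_{(5)},2_{(3)},1,1)$, in which the last 3 is not a sum of the entries immediately following it. ∎

The divisors $L=D+R=\frac13(C+2D)$ and $L'=D+2R=\frac13(2C+D)$ are nef, with square 3 and canonical degree $-1$. They are orthogonal to the same curves, so Lemma 2.5 applies to both with the same $\rho$.

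**Lemma 4.6.** *At least $j$ components $\Gamma$ of $E_0$ have $K_0\cdot\Gamma<0$. The surface $X_0$ is a blow-up of $\mathbb P^1\times\mathbb P^1$ at nine points. The images of $D$ and $C$ are smooth, of bidegrees $(1,4)$ and $(4,1)$, and both pass through all nine points. The class $R$ is the difference of the two rulings.*

*Proof.* The divisor $-K_0$ is big, and a curve with $K_0\cdot\Gamma\ge0$ is orthogonal to the positive part of its Zariski decomposition. Such curves are thus independent and span a negative definite lattice. The hyperbolic lattice $R^\perp$ contains at most $\operatorname{rk}\operatorname{Pic}(X_0)-2$ of them. This proves the first claim.

The nef divisor $M=K_0+L_0$ has $M\cdot L_0=2$, so $M^2=K_0^2+1\in\{0,1\}$. Suppose $M^2=1$. Then $j\ge1$ by Lemma 4.5, so some $\Gamma\subset E_0$ has $K_0\cdot\Gamma<0$. As $L_0\cdot\Gamma=D\cdot\Gamma\le1$, it is a $(-1)$-curve with $M\cdot\Gamma=0$ and $D\cdot\Gamma=1$. The Hodge index theorem gives $L_0+\Gamma=2M$. Intersecting with $D$ gives $3=2$, which is absurd.

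So $K_0^2=-1$. The nef classes $M$ and $M'=K_0+L_0'=M+R$ have square 0 and canonical degree $-2$, and $M\cdot M'=1$. They define a birational morphism to $\mathbb P^1\times\mathbb P^1$. The images of $C$ and $D$ have the stated bidegrees, so they are smooth of square 8. Hence they contain all nine points. ∎

The nine points form *clusters* $a,b,\dots$ of successive infinitely near points. A cluster $a$ of length $k$ gives a chain $a_1,\dots,a_{k-1},\ell_a$ of type $[2,\dots,2,1]$. The curves $a_i$ belong to $E_0$, and $\ell_a$ meets $C$ and $D$.

We call a component of $E_0$ *horizontal* if it is not contracted on the quadric. It has bidegree $(x,x)$. Its multiplicities $y_i$ have sum $5x-1$ if it meets $D$, and $5x$ otherwise. The genus bound $\sum\binom{y_i}2\le(x-1)^2$ forces $x\le2$. The possibilities are:

- a *5-curve*, of bidegree $(1,1)$ through five points, of weight 3 and disjoint from $D$;
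- a *4-curve*, of bidegree $(1,1)$ through four points, of weight 2 and meeting $D$;
- a $(2,2)$-curve with multiplicities $(2,1_{(8)})$, disjoint from $D$;
- a $(2,2)$-curve with multiplicities $(1_{(9)})$ or $(2,1_{(7)},0)$, meeting $D$.

We write, for instance, $2a+3b$ for a $(1,1)$-curve through the first two points of $a$ and the first three of $b$. It meets the second curve over $a$ and the third over $b$.

Two $(1,1)$-curves share at most two of the nine points. So three 5-curves cover all nine: each pair shares two points, and each curve has one point of its own. There is then no fourth 5-curve.

Horizontal curves have $K_0\cdot\Gamma\ge0$. So $E_0$ contains at least $j$ curves $\ell$, and each of them must be blown up. Hence there are exactly $j$, and *$\rho$ consists of one tower over one point $o$ of each of them.* We denote the curves of such a tower by $N_1,N_2,\dots$, and the last one, which is extra, by $G$. Counting the components of $E_0$ shows that *the number $h$ of horizontal curves equals the number of clusters.*

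### 4.3. The case $s=8$: the possible configurations

**Proposition 4.7.** *If $j\ge1$, then $E$ is connected. There are two clusters $a,b$, of lengths $5,4$, the horizontal curves are $5a$ and $2a+3b$, and $\ell_a\subset E_0$.*

*Proof.* We begin with three observations.

(a) Since $B^2\equiv-2\pmod N$, we have $5\nmid N$. Moreover $E$ is not a chain, since Lemma 2.2(4) would give $(x-y)^2\equiv2\pmod5$. In particular $E_0$ is not a cycle: all points of the tower would then be nodes, and $E$ would be a chain.

(b) Suppose $E$ is disconnected. If $p=1$, then $q=2$ by Proposition 2.4(4), and Lemma 2.2 gives $t\equiv6\pmod8$. So $p>1$. Hence both neighbours of $D$ are tips of $E$, and neither connected component has all weights equal to 2. One neighbour has weight 2 and the other has weight $w\ge3$. By the heights, the first begins a string of exactly $w-2$ curves of weight 2. None of them is a fork, and they are followed by a curve of weight $\ge3$.

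(c) Suppose $E$ is disconnected and $\ell\subset E_0$ meets another component of $E_0$ away from $o$. By (b), there is only one such component and $G$ is adjacent to $\ell$. So a curve crossing $\ell$ at $o$ is cut off from $\ell$. Its weight rises by 1, and a chain $[2_{(w-2)}]$ is attached to it, where $w$ is the weight of $\ell$ on $X$.

**Claim (1).** *No $(2,2)$-curve of $E_0$ meets $D$.*

A curve with multiplicities $(1_{(9)})$ is rational, so it is singular on $X_0$. Its singular point lies on no $\ell$, so it stays singular on $X$. This is impossible.

Consider multiplicities $(2,1_{(7)},0)$, with the double point in $a$ and the omitted point in $b$. If $a=b$, the curve meets the $a_i$ twice away from $\ell_a$. If $a\ne b$, every 5-curve contains $b$ and misses $a$. So there are at most two 5-curves, and two distinct ones would need four clusters. Thus $h=2$ and the 5-curve is $5b$. Our curve then meets $a_1$ and $b_4$ away from $\ell_a+\ell_b$. In both cases it is not a tip, contradicting (b).

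**Claim (2).** *There is no 4-curve.*

Let $P$ be one. Then $E$ is disconnected and contains exactly one curve $\ell$. If there is a $(2,2)$-curve, then there is no 5-curve, and $P=4b$ is disjoint from it.

We first show that $h\le3$. If there are three 5-curves, $P$ contains the own points of at least two of them. In each of the three pairwise overlaps we can then choose a point off $P$. These five points lie on pairwise incomparable sets of curves, so they lie in five different clusters. But $h=4$.

Suppose that $P$ meets $\ell$. Then $o=P\cap\ell$, and $G$ separates $P$ from $\ell$. If a third component passes through $o$, it is a 5-curve sharing only one point with $P$. So $h=3$, and the two curves are $a+4b$ and $a+3c$. No further 5-curve is compatible with them.

So no third component passes through $o$. One of $P,\ell$ has another neighbour in $E_0$, and is thus adjacent to $G$. If only $P$ has one, the connected component of $\ell$ has all weights 2, contradicting (b). If $\ell$ has one, then $P$ has weight 3 and $\ell$ has weight 2. So $G=N_1$ meets $E$ exactly as $D$ does, contradicting Proposition 2.4(3).

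Thus $P$ keeps weight 2. By (b), it meets the rest of $E_0$ exactly once. In particular it cuts at most one cluster properly. The only $(-2)$-curve whose weight can rise is the neighbour of $\ell$.

For $h\le2$ the possibilities are as follows.

| $P$ | other horizontal curve | consequence |
|---|---|---|
| $4a$ | none | the fork $a_4$ contradicts (b) |
| $2a+2b$ | $5a$ | the fork $a_2$ contradicts (b) |
| $a+3b$ or $4b$ | $5a$ | $P$ meets the rest of $E_0$ twice |
| $a+3b$ | $4a+b$ | lengths $6,3$; the fork $a_4$ contradicts (b) |
| $4b$ | $4a+b$ | lengths $5,4$ and $o=a_4\cap\ell_a$ |
| $4b$ | $3a+2b$ or a $(2,2)$-curve | lengths $4,5$ and $o=b_4\cap\ell_b$ |

In the last two lines, $\ell$ has weight 3 by (b). So the $(-2)$-curve through $o$ gets weight 3 and meets $N_1$. In the fifth line, $a_4$ and $b_2$ both have height 5. In the sixth, $b_4$ is a fork of height 3, so $\ell$ has no child and $N_2=G$. Then $N_1$ and $b_3$ have the same height.

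Let $h=3$, with 5-curves $\Pi_1,\Pi_2$. Suppose that each of the four points of $P$ lies on $\Pi_1$ or $\Pi_2$. Then two lie on each and none on both. A cluster contained in $P$ has length 1, as otherwise its $(-2)$-curves would be isolated in $E_0$. So $P=2a+b+c$ with $b,c$ of length 1. But one $\Pi_i$ misses $a$, which is impossible.

So each of the three curves goes further than the other two in one cluster: say $\Pi_1$ in $a$, $\Pi_2$ in $b$ and $P$ in $c$. We may assume that $P$ misses $b$. Write
$$P=xa+(4-x)c,\qquad\Pi_1=ya+y'b+y''c,\qquad\Pi_2=za+z'b+z''c.$$
As there are nine points, $x+y'+y''+z+z''\ge5$. The overlaps give $z+y'+\min(y'',z'')\le2$ and $y'',z''\le2$. Hence $x\ge1$. So $P$ meets $a_x$ and is disjoint from both $\Pi_i$, which means that $x+y''=\min(x,z)+z''=2$.

If $x=2$, then $z''\le1$, $z\ge1$ and $y\ge4$. So the fork $a_2$ contradicts (b). If $x=1$, then $\Pi_1=3a+b+c$, $\Pi_2=3b+2c$, and all lengths are 3. By (b), $o=a_2\cap\ell_a$ and $\ell_a$ has weight 4. By (c), the connected component of $P$ is $[2,2,3,2,2]$. Its determinant is 15, contradicting (a). This proves Claim (2).

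So no horizontal curve meets $D$, and $E$ has $j$ connected components. A $(2,2)$-curve would be the only horizontal curve and would make $E_0$ a cycle. Thus all horizontal curves are 5-curves $\Pi_i$. Up to renaming, there are six configurations.

*(i) $\Pi_1=5a$, length 9.* The curves $\Pi_1$ and $a_3$ have the same height.

*(ii) $3a+2b$, $3b+2c$, $3c+2a$, lengths $3,3,3$.* The curves other than the $\ell$ form three disjoint chains, and each $\ell$ joins two of them. If $j=1$, then $E$ is disconnected. If $j=2$, it has three connected components by (c). Both are impossible.

*(iii) $\Pi_1=5a$, $\Pi_2=2a+3b$, lengths $6,3$.* If $a_3$ is a child of $a_4$, it has the same height as $\Pi_1$. Otherwise it has the same height as $a_1$.

*(iv) $\Pi_1=5a$, $\Pi_2=a+4b$, lengths $5,4$.* The $b_i$ are attached only through $\ell_b$, so $\ell_b\subset E_0$. If $j=1$, then $\Pi_1$ and $a_2$ have the same height.

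If $j=2$, then (c) shows that $\Pi_2$ gets weight 4 and that the connected component of $\ell_b$ is $[w,2,2,2]$. By (b), $\ell_a$ has weight 2. If its child is $\Pi_1$, then $w=3$, and $\Pi_1,b_3$ both have height 3. If its child is $a_4$, then $w=7$, and $\Pi_2,b_2$ both have height 8.

*(v) $\Pi_1=4a+b$, $\Pi_2=a+4b$, lengths $5,4$.* As $E_0$ is not a cycle, $\ell_a\subset E_0$. If $\ell_a$ stays connected to $a_4$ in $E$, then $\Pi_1$ and $a_2$ have the same height.

So $j=2$, and the extra curve over $\ell_a\cap a_4$ separates $\ell_a$ from $a_4$. It is not adjacent to $a_4$, since the connected component of $\ell_a$ would then have all weights 2. Thus $a_4$ is a fork of weight $\ge3$, with one child $N'$ in this tower.

By (c), the chain leading from $\ell_b$ to $a_4$ is $[w,3,2,2,2]$ or $[w,2,2,2,3]$. The other child of $a_4$ is $\Pi_1$ or $a_3$ respectively. The connected component of $\ell_a$ must supply the missing heights. So it begins with $[2_{(w-2)},3,6]$ or $[2_{(w-2)},6,3]$ respectively. This determines the first node blow-ups of the tower: $N'=N_{w-1}$, of weight 3 or 2 respectively. In both cases the two children of $a_4$ have the same height.

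*(vi) $\Pi_1=5a$, $\Pi_2=2a+3b$, lengths $5,4$.* The curve $\Pi_1$ is attached only through $\ell_a$, so $\ell_a\subset E_0$. If $j=2$, then $a_4$ is cut off from $\ell_a$ by (c), and $a_1,a_3$ have the same height. So $j=1$, as claimed. ∎

**Lemma 4.8.** *If $j\ge1$, then $(m_i)$ is in one of the last two lines of Table 1.*

*Proof.* In configuration (vi), $\ell_a$ has weight 2 and height 1. The curve $a_2$ is a fork with subtrees $[2]$ and $[3,2,2,2]$, so all other curves have smaller height. If $o\notin a_4$, then $a_4,a_3,a_2$ have heights $2,3,4$, which leaves no height for $\Pi_1$. So $o=\ell_a\cap a_4$. Then $\Pi_1$ has height 3, and $N_1$ has weight 2 and is not a fork.

If the second point is not on $a_4$, then $N_2=G$. This gives the sequence of degree 123.

Otherwise $N_2$ has height 4 and weight 3. So the fourth point is $N_2\cap N_3$, and $N_4\ne G$ because $E$ is connected. If the third point is not on $a_4$, then $a_4$ has height 7. Only the heights 5 and 6 remain, so $N_5=G$ comes from a free point. This is the last line with $i=1$.

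Suppose the third point is on $a_4$, so that $a_4$ has weight 5. Let $i\ge2$ be the weight of $N_3$, so that $N_4,\dots,N_{i+2}$ come from points of $N_3$. No height can be skipped, so the curves after $N_2$, up to and including the first fork, have weight 2. Hence the next point is free. Now $N_{i+2},N_3,a_4$ have heights $i+3$, $2i+2$, $2i+6$.

By Lemma 2.2(2), the remaining curves of $E$ in the tower form a chain. The missing heights show that it is $[2_{(i-2)},3,2,2]$. It is obtained by blowing up $i$ free points, then a node, then a free point. The weights determine the $m_i$, and give the last line of the table. ∎

**Lemma 4.9.** *If $s=8$, then $C$ and $D$ meet at a point outside $E$.*

*Proof.* For $n=10$ the configuration is read off from the graph of $E$. If $d=39$, the lengths are $3,6$ and the horizontal curves are $\Pi=a+4b$ and $\Pi'=3a+b$. In all other degrees, the lengths are $5,4$, and the curves are $\Pi=2a+3b$ and $\Pi'=4a$ or $5a$.

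Choose coordinates with $a=(\infty,\infty)$, $b=(0,0)$ and $\Pi=\{y=x\}$, such that $D$ is a graph over $x$ and $C$ is a graph over $y$.

If $d\ne39$, we may take $\Pi'=\{y=x+1\}$. The contacts with $\Pi$ and $\Pi'$ give
$$D\colon\ y-x=\frac{x^3}{x^3+\beta_1x+\beta_0},\qquad C\colon\ y-x=\frac{y^3}{y^3+\beta_1y+\beta_0},\tag{4.2}$$
with $\beta_0\ne0$. The two curves have the same $\beta_1$ because they share five points over $a$, and the same $\beta_0$ because they share four over $b$. Their contact at $b$ is then at least 5.

If $d=39$, then $\Pi'=\{y=\lambda x\}$, and we get
$$D\colon\ y-x=\frac{(\lambda-1)x^4}{x^3+\beta_1x+\beta_0},\qquad C\colon\ y-x=\frac{(\lambda-1)y^4}{\lambda y^3+\beta_1y+\beta_0}.$$
Here the coefficients agree because the curves share six points over $b$. Their contact at $b$ is then at least 7.

In both cases $C$ and $D$ meet on $\ell_b$. This curve is disjoint from the component of $E$ that meets $D$. ∎

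### 4.4. The proofs of Theorem 2 and Theorem 1(1)

*Proof of Theorem 2.* We may assume $d\ge3$. If $s=0$, then $C+E+D$ is an SNC-divisor, and $C$ meets $E+D$ in one or two points. This gives case (1) or (2). If $s=1$ and $E$ is connected, then $C$ and $D$ meet different components of $E$, so $C$ has two branches.

In the other cases with $s\le2$, Lemmas 4.1–4.4 give case (3) or (4), with at most four branches. If $s=8$, Lemmas 4.5 and 4.8 give case (5). There $E$ is connected, so the number of branches is at most $C\cdot(E+D)=9$. ∎

*Proof of Theorem 1(1).* Let $\varphi$ be non-extendable. If $s=0$, then $\nu(C)\ge-1$. If $s>0$, the single point of $C\cap(E+D)$ lies on both $E$ and $D$. So $C$ and $D$ meet the same component of $E$, and $s=8$ by Proposition 2.4(2). This contradicts Lemma 4.9. ∎

### 4.5. Counterexamples of unbounded degree

*Proof of Theorem 3.* Take the curves (4.2) with $\beta_0\ne0$. Blow up five common points over $a$ and four over $b$. Then $C$ and $D$ become $(-1)$-curves with $C\cdot D=17-9=8$.

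If $\beta_1\ne0$, the curve $y=x+1$ is $4a$. Let $E$ consist of this curve, the diagonal, and the $a_i$ and $b_i$. If $\beta_1=0$, it is $5a$, and we have configuration (vi). In that case, perform over $\ell_a\cap a_4$ any of the towers described in Lemma 4.8. Let $E$ also contain $\ell_a$ and all curves of the tower except the last.

Both $E+D$ and $E+C$ have the weighted graph of the tower with the chosen sequence $(m_i)$. Contracting either gives a smooth rational surface of Picard rank 1, which is $\mathbb P^2$. We obtain a non-extendable isomorphism with $s=8$, between the complements of two curves of degree $3B$.

Suppose that these two curves are projectively equivalent. Since $\pi$ and $\eta$ are their minimal resolutions, there is an automorphism of $X$ that exchanges $C$ and $D$ and preserves each component of $E$. It descends to an automorphism of $\mathbb P^1\times\mathbb P^1$ that exchanges the rulings, fixes $a$ and $b$, and preserves $y=x$ and $y=x+1$. So it is $(x,y)\mapsto(-y,-x)$. This map sends $D$ to the curve $C$ with $\beta_0$ replaced by $-\beta_0$. Hence $\operatorname{char}\mathbf k=2$.

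Finally, let $\beta_1=0$ and $\operatorname{char}\mathbf k\ne3$. Away from $a$ and $b$, the curves (4.2) meet where $y=\zeta x$ and $(\zeta-1)(x^3+\beta_0)=x^2$, for a primitive cube root of unity $\zeta$. For general $\beta_0$ these are six distinct points. Together with the points on $\ell_a$ and $\ell_b$, they give eight branches. ∎

## References

[Bla09] J. Blanc, *The correspondence between a plane curve and its complement*, J. reine angew. Math. 633 (2009), 1–10.

[BFH19] J. Blanc, J.-P. Furter and M. Hemmig, *Exceptional isomorphisms between complements of affine plane curves*, Duke Math. J. 168 (2019), 2235–2297.

[Cos12] P. Costa, *New distinct curves having the same complement in the projective plane*, Math. Z. 271 (2012), 1185–1191.

[Hem19] M. Hemmig, *Isomorphisms between complements of projective plane curves*, Épijournal Géom. Algébrique 3 (2019), Article 16.

[Kas87] H. Kashiwara, *Fonctions rationnelles de type (0,1) sur le plan projectif complexe*, Osaka J. Math. 24 (1987), 521–577.

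[MS81] M. Miyanishi and T. Sugie, *On a projective plane curve whose complement has logarithmic Kodaira dimension $-\infty$*, Osaka J. Math. 18 (1981), 1–11.

[Ore02] S. Yu. Orevkov, *On rational cuspidal curves I*, Math. Ann. 324 (2002), 657–673.

[Yos84] H. Yoshihara, *On open algebraic surfaces $\mathbb P^2-C$*, Math. Ann. 268 (1984), 43–57.
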